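# Valency of rare earths in $R$In$_3$ and $R$Sn$_3$: Rigorous many-body bounds on electric-field gradients

Claude

*Autonomous unpublished manuscript*

The electric-field gradient at a Cd probe in $R$In$_3$ and $R$Sn$_3$ drops sharply when the rare earth $R$ is divalent. Density functional calculations attributed this drop to a loss of $4f$–$5p$ hybridization, but they could treat the $4f$ correlations only approximately. We analyze the problem in an Anderson lattice with an arbitrary $4f$ shell and a Coulomb interaction between $f$ and conduction electrons, without approximating the correlations. For a stable valency, we prove that a hybridization $v$ shifts the field gradient from its open core value by at most order $v^2\ln(1/v)$, uniformly in the size of the crystal and down to zero temperature. An $f$ level at the Fermi energy can give order $v$. Both orders are optimal. At weak hybridization, the drop between two stable valencies is therefore a property of the conduction band. A sum rule constrains its dependence on the probe.

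## I. INTRODUCTION

Most rare earths are trivalent in the AuCu$_3$-type compounds $RX_3$ with $X=$ In or Sn, while Eu and Yb are divalent. Schwartz and Shirley [1] saw this difference as a large drop in the electric-field gradient (EFG) at a $^{111}$Cd impurity, and interpreted it with point charges. Jalali Asadabadi, Cottenier, Akbarzadeh, Saki, and Rots [2] replaced that interpretation by an *ab initio* one, based on hybridization of the probe with an $f$ peak at the Fermi energy.

Later calculations added spin polarization [3] and, for CeIn$_3$, LDA+$U$ and hybrid functionals [4,5]. On the experimental side, Tsvyashchenko *et al.* [6] found a linear relation between EFG and valency in YbAl$_2$. They ascribed it to the electrons transferred to the $5d$ band.

None of these calculations controls the error made in the $f$ correlations. Ordinary perturbation theory in the hybridization [7] does not control it either, because Kondo screening and magnetic order set in at low temperature. Lapa [8] has proved bounds on occupation numbers of interacting fermions in terms of the bare interaction strength. Here the Coulomb interactions are large, and the bound that is needed is of second order in the hybridization.

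The goal of this paper is to prove such a bound, to show that it cannot be improved, and to use it to identify what the EFG measures.

## II. FORMULATION OF THE PROBLEM

### A. The EFG at $X$ in $RX_3$

Take $z$ along the fourfold axis of an $X$ site, so that its four $R$ neighbors lie in the $xy$ plane. Energies are measured from the chemical potential in a fixed unit, and $k_B=1$.

For a spin orbital $p$ of the probe, let $m_p$ be the exact one-electron spectral measure, i.e., the partial density of states (DOS) with total weight 1. Put $I_p(E)=m_p((-\infty,E])$. The anisotropy function and the EFG are

$$\Delta p(E)=\sum_\sigma\left[\tfrac12 I_{x\sigma}(E)+\tfrac12 I_{y\sigma}(E)-I_{z\sigma}(E)\right],\tag{1}$$

$$V_{zz}=\kappa\int[-F'(E)]\,\Delta p(E)\,dE .\tag{2}$$

Here $F$ is the Fermi function and $\kappa>0$ is proportional to $\langle r^{-3}\rangle_p$. Equation (2) is the finite-temperature form of the $p$ contribution, which was shown in Ref. [2] to dominate. We take it as the definition of $V_{zz}$.

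### B. The hybridization analysis

In Ref. [2], a trivalent ion was simulated by a regular generalized gradient (GGA) calculation, which places an $f$ peak at the Fermi energy. A divalent ion was simulated by an *open core* calculation, in which the $f$ electrons cannot hybridize. The peak moves $p_{xy}$ weight below the Fermi energy and raises $V_{zz}$ by roughly $(2$–$3)\times10^{21}$ V/m$^2$. Similar shifts were found for Cd, In, and Sn, and the drop was therefore called absolute rather than relative.

### C. Shortcomings of this analysis

Table I shows a feature that this picture leaves unexplained. Ions of equal valency give almost the same measured $V_{zz}$, although their $f$ shells differ. Ions with the same $f$ shell but different valency give very different values. The spin-polarized calculation does not reproduce the first of these facts.

TABLE I. $V_{zz}$ on Cd in $10^{21}$ V/m$^2$. The room-temperature data of Ref. [1] and the calculated values are both quoted from Table IV of Ref. [3].

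| | SmSn$_3$ | EuSn$_3$ | GdSn$_3$ | TmIn$_3$ | YbIn$_3$ | LuIn$_3$ |
|---|---|---|---|---|---|---|
| Nominal valency | 3 | 2 | 3 | 3 | 2 | 3 |
| Nominal $f$ count | 5 | 7 | 7 | 12 | 14 | 14 |
| Experiment | 2.12 | 0.63 | 2.12 | 4.37 | 1.92 | 4.32 |
| Spin-polarized GGA | 2.62 | 1.81 | 3.76 | 3.49 | 3.12 | 6.08 |

Moreover, a trivalent ion need not have $f$ weight at the Fermi energy. In Gd metal it costs several eV to add or remove an $f$ electron [9].

### D. Questions to answer

(1) How much can hybridization contribute to $V_{zz}$ when the valency is stable and correlations are treated exactly? (2) What changes if an $f$ level lies at the Fermi energy? (3) What causes the drop between two stable valencies? (4) Can the drop be the same for all probes?

## III. MODEL AND METHOD

### A. The Hamiltonian

Consider a finite three-dimensional box of unit cells, with open or periodic boundaries, at temperature $T>0$. Each cell is labeled by its rare earth site $R$. It contains 14 $f$ spin orbitals, with number operator $N_R$, and a bounded number of conduction spin orbitals. The grand-canonical Hamiltonian is

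$$H=\sum_{ik}h_{ik}c_i^\dagger c_k+\sum_R H_R^f+\sum_R\delta N_R B_R+\sum_{R,m,i}\left(v_{Rm,i}f_{Rm}^\dagger c_i+\text{H.c.}\right)+H_{\rm res}.\tag{3}$$

The terms have the following meaning.

- $H_R^f$ is any Hamiltonian of shell $R$ that conserves $N_R$. It may contain the Hubbard repulsion, multiplet structure, spin-orbit coupling, and crystal field, of any strength.
- $B_R=\sum u^R_{ik}c_i^\dagger c_k$ is the potential exerted by one $f$ electron on the conduction electrons, as in the Falicov–Kimball model [10]. It need not be small.
- $\delta N_R=N_R-n_R$, with a reference count $0\le n_R\le14$. The potential of $n_R$ electrons is included in $h$, which is thus the open core Hamiltonian for that count.
- The hybridization matrix $(v_{Rm,i})$ has operator norm $v$.
- $H_{\rm res}$ contains any remaining weak interactions, such as $f$–$d$ exchange. It has one Hermitian term per cell, even in the fermion operators and of norm at most $j$.

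All couplings have finite range. The matrix elements of $h$ and $u^R$ are bounded by a fixed constant, except for a common shift $\varepsilon$ of the six $p$ levels of the probe, which is arbitrary. Translation invariance is not assumed, so impurities are included.

A superscript 0 denotes a quantity calculated from $h$ alone, at the same temperature and chemical potential. With $g(z)=(z-h)^{-1}$, the broadened open core DOS is

$$D_p(E,\omega)=-\frac1\pi\,\mathrm{Im}\,g_{pp}(E+i\omega)\le\frac1{\pi\omega}.\tag{4}$$

### B. Stable valency

For integer $n_R$, let $P_R$ project on $N_R=n_R$, and put $Q_R=1-P_R$ and $H_R'=P_RHP_R+Q_RHQ_R$. We call the valency *stable*, with gap $\Delta_f>0$, if for every $R$

$$\mathrm{Tr}\left[Q_Re^{-H_R'/T}\right]\le e^{-\Delta_f/T}Z,\qquad Z=\mathrm{Tr}\,e^{-H/T}.\tag{5}$$

In words, changing the $f$ count at one site costs a free energy of at least $\Delta_f$. No gap is assumed for the conduction electrons or for the moments of the $f$ shells.

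Condition (5) can be checked from local data. Let $E_R(\nu)$ be the lowest eigenvalue of $H_R^f$ with $\nu$ electrons, and suppose

$$\Delta_0=\min_{R,\ \nu\ne n_R}\left\{E_R(\nu)-E_R(n_R)+\min\mathrm{spec}\,[(\nu-n_R)B_R]\right\}>0 .$$

Write $H=H_{\rm rest}+H_R^f+\delta N_RB_R+H_R^{\rm c}$. Here $H_R^{\rm c}$ collects the hybridization and residual terms involving shell $R$, and has norm $O(v+j)$. The part $H_{\rm rest}$ does not involve that shell. Monotonicity of the trace of the exponential gives

$$Z\ge e^{-[E_R(n_R)+\|H_R^{\rm c}\|]/T}Z_{\rm rest},$$

$$\mathrm{Tr}[Q_Re^{-H_R'/T}]\le2^{14}e^{-[E_R(n_R)+\Delta_0-\|H_R^{\rm c}\|]/T}Z_{\rm rest}.$$

Hence Eq. (5) holds for any positive $\Delta_f\le\Delta_0-2\max_R\|H_R^{\rm c}\|-14T\ln2$. This criterion does not depend on $h$ or on the volume.

From now on, $C$ denotes constants that depend only on $\Delta_f$, the range of the couplings, the number of orbitals per cell, and the bound on the matrix elements. They do not depend on the volume, $T$, $v$, $j$, $\varepsilon$, or $H_R^f$.

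### C. A comparison inequality

We use the operator-space formulation of the equations of motion [11]. Give operators the scalar product $(A,B)=\langle A^\dagger B+BA^\dagger\rangle$, with norm $\|A\|_*$. In an eigenbasis of $H$ with Gibbs weights $\rho_a$,

$$\|A\|_*^2=\sum_{ab}(\rho_a+\rho_b)|A_{ab}|^2 .\tag{6}$$

The map $LA=[H,A]$ multiplies $A_{ab}$ by $E_a-E_b$, so it is self-adjoint. The map $\iota b=\sum_i b_ic_i^\dagger$ is an isometry, and $m_p$ is the spectral measure of $L$ in the vector $\iota p$.

Commuting $H$ with $c_i^\dagger$ gives $L\iota=\iota h+\mathcal J$, where $\mathcal Jb=\sum_ib_iJ_i$ and

$$J_i=\sum_{R,k}u^R_{ki}\,\delta N_Rc_k^\dagger+\sum_{R,m}v_{Rm,i}f_{Rm}^\dagger+[H_{\rm res},c_i^\dagger].\tag{7}$$

It follows that $(z-L)^{-1}\iota=\iota g+(z-L)^{-1}\mathcal Jg$. This identity and its adjoint give the exact Green function $G=\iota^\dagger(z-L)^{-1}\iota$ in the form

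$$G=g+gMg,\qquad M(z)=\iota^\dagger\mathcal J+\mathcal J^\dagger(z-L)^{-1}\mathcal J.\tag{8}$$

At $z=E+i\omega$ we have $\|gp\|^2=\|g^\dagger p\|^2=\pi D_p/\omega$, so

$$|G_{pp}-g_{pp}|\le\pi\|M\|\,D_p(E,\omega)/\omega .\tag{9}$$

To count electrons without using small $\omega$, consider

$$\phi(x)=\frac12-\frac1\pi\left(\arctan x+\frac{x}{1+x^2}\right).$$

This function differs from the step function $\mathbf 1(x\le0)$ by at most $1/[2(1+x^2)]$. By symmetry it suffices to check $x=\cot\theta\ge0$, where the claim reads

$$0\le\theta-\sin\theta\cos\theta\le\frac\pi2\sin^2\theta .$$

The first inequality is elementary. In the second, right side minus left side vanishes at $0$ and $\pi/2$. Its derivative $\sin\theta\,(\pi\cos\theta-2\sin\theta)$ is first positive and then negative, which proves the claim.

Integrating $\phi((E'-E)/\eta)$ against $m_p(dE')$ gives, for any $\eta>0$,

$$I_p(E)=\frac12+\frac1\pi\int_\eta^\infty\mathrm{Re}\,G_{pp}(E+i\omega)\,d\omega+\frac\eta\pi\mathrm{Re}\,G_{pp}(E+i\eta)+r,$$

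with $|r|\le\frac\eta2|\mathrm{Im}\,G_{pp}(E+i\eta)|$. We subtract the same formula for $h$ and use Eq. (9):

$$\begin{aligned}|I_p(E)-I_p^0(E)|\le{}&\left[\pi\eta+\left(1+\tfrac\pi2\right)\|M(E+i\eta)\|\right]D_p(E,\eta)\\&+\int_\eta^\infty\|M(E+i\omega)\|\,D_p(E,\omega)\,\frac{d\omega}\omega .\end{aligned}\tag{10}$$

Only frequencies $\omega\ge\eta$ occur. We therefore never need to know which low-temperature phase the $f$ moments form.

## IV. EFG BOUNDS IN $RX_3$

### A. $V_{zz}$ for a stable valency

Define

$$\lambda=v^2+j+e^{-\Delta_f/(32T)} .\tag{11}$$

Let $D_0$ be the supremum of $D_p(E,\omega)$ over the six probe orbitals, $|E|\le\Delta_f/16$, and $\omega\ge\lambda$. For a large crystal whose open core DOS is bounded near this energy window, $D_0$ is bounded independently of $\lambda$.

**Theorem 1.** *Suppose the valency is stable and $\lambda\le1/e$. Then*

$$|\Delta p(E)-\Delta p^0(E)|\le C(1+D_0)\,\lambda\ln(1/\lambda)\qquad(|E|\le\Delta_f/16),\tag{12}$$

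$$|V_{zz}-V_{zz}^0|\le C\kappa(1+D_0)\,\lambda\ln(1/\lambda).\tag{13}$$

*Proof.* We must show that $\|M\|=O(\lambda)$, although the vertex $\mathcal J$ contains the Coulomb interaction and a term of order $v$ at every site.

We say that an even or odd operator $A$ is *localized at $R$ with size $a$* if $\|A\|\le a$ and if, for each integer $r\ge0$, an operator $A_r$ of the same parity, supported within distance $r$ of $R$, satisfies

$$\|A-A_r\|\le a(1+r)^{-4}.$$

The properties (L1)–(L4) of such operators are proved in the Appendix.

*Step 1: Valence fluctuations.* We claim that $Q_R=K_R+S_R$, with both parts even and localized at $R$, and

$$\text{size of }K_R\le C\sqrt\lambda,\qquad\text{size of }S_R\le C,\qquad\langle S_R^\dagger S_R\rangle\le e^{-\Delta_f/2T}.\tag{14}$$

Drop the index $R$ and put $W=H-H'=PH^{\rm c}Q+QH^{\rm c}P$. This operator is even, supported near $R$, and of norm at most $C\sqrt\lambda$.

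Choose a smooth even function $0\le\chi\le1$ that equals 1 on $[-\Delta_f/4,\Delta_f/4]$ and vanishes outside $[-\Delta_f/2,\Delta_f/2]$. As in quasiadiabatic continuation [12], define $w$ by

$$\int w(t)e^{-ixt}dt=\frac{1-\chi(x)}x .$$

The right side is square integrable and all its derivatives are integrable. Hence $\int|w(t)|(1+|t|)^kdt<\infty$ for every $k$. Set

$$K=-\int w(t)\,e^{-iH't}\,QW\,e^{iHt}\,dt,\qquad S=Q-K .$$

The operator in the integrand is the product of $e^{-iH't}e^{iHt}$ and $e^{-iHt}QWe^{iHt}$. By (L1)–(L3), its size is at most $C\sqrt\lambda\,(1+|t|)^9$. This proves the two size bounds.

Both $K$ and $S$ map into the range of $Q$. Let $\varphi$ be an eigenvector of $H'$ in that range, with energy $E'$, and let $\psi$ be an eigenvector of $H$ with energy $E$. Since $\langle\varphi|W|\psi\rangle=(E-E')\langle\varphi|\psi\rangle$, we find

$$\langle\varphi|S|\psi\rangle=\chi(E'-E)\langle\varphi|\psi\rangle .$$

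This vanishes unless $E\ge E'-\Delta_f/2$. Therefore

$$\langle S^\dagger S\rangle\le\frac{e^{\Delta_f/2T}}Z\sum_\varphi e^{-E'/T}\sum_\psi|\langle\varphi|\psi\rangle|^2\le e^{-\Delta_f/2T}$$

by Eq. (5), which proves Eq. (14). In particular,

$$\langle Q_R\rangle\le2\|K_R\|^2+2\langle S_R^\dagger S_R\rangle\le C\lambda .$$

As $|\delta N_R|\le14Q_R$, both $|\langle\delta N_R\rangle|$ and $\langle\delta N_R^2\rangle$ are at most $C\lambda$.

*Step 2: Estimates for the vertex.* Let $\Pi$ be the spectral projector of $L$ on $[-\Delta_f/8,\Delta_f/8]$. We claim that

$$\|\iota^\dagger\mathcal J\|\le C\lambda,\qquad\|\mathcal J\|\le C\sqrt\lambda,\qquad\|\Pi\mathcal J\|\le C\lambda .\tag{15}$$

The matrix $\iota^\dagger\mathcal J$ has elements

$$\sum_R\langle\delta N_R\rangle u^R_{ki}+\langle\{c_k,[H_{\rm res},c_i^\dagger]\}\rangle .$$

They are $O(\lambda)$ and have finite range, which gives the first estimate.

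For the second, $\|\delta N_Rc_k^\dagger\|_*^2=\langle\delta N_R^2\rangle$, so $\|J_i\|_*\le C\sqrt\lambda$. Odd operators with disjoint supports anticommute. The matrix $(J_i,J_k)$ therefore has finite range, and its elements are $O(\lambda)$.

For the third, put $x=\delta N_Rc_k^\dagger$. Since $x=QxQ$ and $Pf^\dagger P=0$,

$$x=K^\dagger xK+\left[S^\dagger xK+QxS\right],$$

$$f^\dagger=Qf^\dagger+Pf^\dagger Q=K^\dagger f^\dagger+Pf^\dagger K+\left[S^\dagger f^\dagger+Pf^\dagger S\right].$$

Insert these in Eq. (7) and write $J_i=Y_i+Y_i'$, where $Y_i'$ contains the bracketed terms. Each term of $Y_i$ has two factors $K$, or one factor $K$ and one factor $v$, or a factor $j$. So $Y_i$ is odd and localized with size $C\lambda$, and (L4) gives

$$\Big\|\sum_ib_iY_i\Big\|_*\le C\lambda\|b\|.\tag{16}$$

The operator $Y_i'$ is a sum of boundedly many terms of the form $AS$ or $(AS)^\dagger$, with $A$ odd and of size $C$. Consider $\tilde A=\chi(2L)(AS)$. Its matrix elements obey $|\tilde A_{ab}|\le|(AS)_{ab}|$. They vanish unless $|E_a-E_b|\le\Delta_f/4$, in which case $\rho_a\le e^{\Delta_f/4T}\rho_b$. By Eqs. (6) and (14),

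$$\|\tilde A\|_*^2\le\left(1+e^{\Delta_f/4T}\right)\|A\|^2\langle S^\dagger S\rangle\le Ce^{-\Delta_f/4T}.$$

Furthermore, $\tilde A$ is a time average of $AS$ with a rapidly decaying weight, so it has size $C$ by (L2). The same statements hold for the adjoint terms, because $\chi$ is even. The second part of (L4) now gives

$$\Big\|\sum_ib_i\,\chi(2L)Y_i'\Big\|_*\le Ce^{-\Delta_f/32T}\|b\|\le C\lambda\|b\|.\tag{17}$$

Since $\Pi=\Pi\chi(2L)$, Eqs. (16) and (17) prove the third estimate.

*Step 3: Counting.* Split the resolvent in Eq. (8) with $\Pi$ and $1-\Pi$. For $|E|\le\Delta_f/16$ and $\omega\ge\lambda$,

$$\|M(E+i\omega)\|\le\|\iota^\dagger\mathcal J\|+\frac{16}{\Delta_f}\|\mathcal J\|^2+\frac{\|\Pi\mathcal J\|^2}\omega\le C\lambda .\tag{18}$$

Take $\eta=\lambda$ in Eq. (10). Use $D_p\le D_0$ for $\omega\le1$ and Eq. (4) for $\omega>1$. This bounds each $|I_p-I_p^0|$ by $C(1+D_0)\lambda\ln(1/\lambda)$, and Eq. (12) follows.

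Outside the window, $-F'$ has weight at most $2e^{-\Delta_f/16T}\le2\lambda$, while $|\Delta p|$ and $|\Delta p^0|$ are at most 2. This proves Eq. (13). ∎

### B. $V_{zz}$ for an arbitrary valency

Without stability a weaker bound survives, with an explicit constant. We now compare with an open core that has the exact, generally fractional, $f$ count.

**Theorem 2.** *Let $H_{\rm res}=0$, and let $B_R$ be $U_{fd}$ times the number of electrons in a set of conduction orbitals of cell $R$. Choose $n_R=\langle N_R\rangle$ and put*

$$\gamma=v+|U_{fd}|\max_R\langle\delta N_R^2\rangle^{1/2}.$$

*For any $H_R^f$, $T$, and $E$, and $\gamma>0$,*

$$|\Delta p(E)-\Delta p^0(E)|\le27\,\gamma\,\sup_{p,\ \omega\ge\gamma}D_p(E,\omega).\tag{19}$$

*Proof.* With this choice of $n_R$, $\iota^\dagger\mathcal J=0$. The hybridization part of $\mathcal Jb$ has norm at most $v\|b\|$. The Coulomb parts from different cells are orthogonal. Each has norm $|U_{fd}|\langle\delta N_R^2\rangle^{1/2}\|b_R\|$, where $b_R$ is the part of $b$ on the chosen orbitals of cell $R$. Hence $\|\mathcal J\|\le\gamma$ and $\|M\|\le\gamma^2/\omega$.

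Equation (10) with $\eta=\gamma$ bounds each $|I_p-I_p^0|$ by $(2+3\pi/2)\gamma\sup D_p$. The absolute values of the coefficients in Eq. (1) add up to 4, and $8+6\pi<27$. ∎

For $U_{fd}=0$, hybridization thus contributes at most order $v$, wherever the $f$ levels lie.

### C. A solvable case

We now show that both orders are attained on the AuCu$_3$ lattice.

Six $\langle110\rangle$ rows $\cdots R\,X\,R\,X\cdots$ pass through each $R$. Two pass through each $X$, both in its $xy$ plane. Assign to each row the $p$ orbitals pointing along it, and at each $R$ one even conduction orbital $d$ and one odd $f$ orbital. Different rows use orthogonal orbitals.

Put the $p$ and $d$ levels of the rows at zero, with $p$–$d$ hopping $\pm1$ and $p$–$f$ hopping $v/2$. The $p_z$ orbitals are uncoupled and lie far above the Fermi energy. Take $H_R^f=\varepsilon_fN_R$ with $\varepsilon_f>0$, $B_R=H_{\rm res}=0$, and $v<1$. We consider a large crystal and $T\to0$.

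With a suitable choice of phases, the Bloch matrix of a row in the basis $(p,d,f)$ is

$$\begin{pmatrix}0&s&c\\ s&0&0\\ c&0&\varepsilon_f\end{pmatrix},\qquad s=2\sin\frac k2,\quad c=v\cos\frac k2,\quad|k|\le\pi .$$

The open core bands have energies $\pm s$ and $p$ weight $\frac12$. Their partial DOS is $1/(\pi\sqrt{4-E^2})$, which is bounded near $E=0$.

For $s\ne0$ the determinant is negative and the trace is positive. There is thus exactly one negative eigenvalue $-\xi$. It and its $p$ weight $q$ satisfy

$$\xi^2=s^2+\frac{c^2\xi}{\xi+\varepsilon_f},$$

$$\frac1q=1+\frac{s^2}{\xi^2}+\frac{c^2}{(\xi+\varepsilon_f)^2}=2-y,\qquad y=\frac{c^2\varepsilon_f}{\xi(\xi+\varepsilon_f)^2}.$$

Consequently $q-\frac12\ge y/4$, and

$$\Delta p(0)-\Delta p^0(0)=\frac1\pi\int_{-\pi}^\pi\left(q-\tfrac12\right)dk\ge\frac1{4\pi}\int_{-\pi}^\pi y\,dk .\tag{20}$$

For $|k|\le1$ we have $\frac34v^2\le c^2\le v^2$.

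*Stable valency, $\varepsilon_f=1$.* Here $n_R=0$ and $\Delta_0=1$. The eigenvalue equation gives $\xi\le|s|+c^2$. For $v^2\le|k|\le1$ it follows that $\xi\le2|k|\le2$ and $y\ge v^2/(24|k|)$. Therefore

$$\Delta p(0)-\Delta p^0(0)\ge\frac{v^2}{48\pi}\ln\frac1{v^2}.\tag{21}$$

Neither the power nor the logarithm in Theorem 1 can be improved.

*Level near the Fermi energy, $\varepsilon_f=v$.* For $|k|\le v$ we have $\xi\le\sqrt{s^2+c^2}\le\sqrt2\,v$, so $y\ge3/[4\sqrt2(1+\sqrt2)^2]>1/12$. Therefore

$$\Delta p(0)-\Delta p^0(0)\ge\frac v{24\pi}.\tag{22}$$

This is the mechanism of Ref. [2], with the sign found there. It attains the order of Theorem 2, and shows that Theorem 1 fails without stability.

The same bands show that the open core term can itself produce a drop. Add one conduction electron per cell. Half of it goes into the in-plane $p$ orbitals of the three $X$ atoms, so $\Delta p^0$ at the Fermi energy rises by $\frac12\cdot\frac13\cdot\frac12=\frac1{12}$.

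Now attach arbitrary stable $f$ shells to these bands, and compare two fillings that differ by one conduction electron per cell, both away from the band edges. Theorem 1 gives

$$V_{zz}^{3+}-V_{zz}^{2+}=\frac\kappa{12}+O\big(\kappa\lambda\ln(1/\lambda)\big).\tag{23}$$

The number $1/12$ is specific to this example. The drop survives when the hybridization is switched off.

### D. The role of the probe

We model a change of probe along the $5p$ series by varying the shift $\varepsilon$ at fixed $\kappa$. The diagonal elements of $h$ on the probe are $e_x+\varepsilon$, $e_y+\varepsilon$, and $e_z+\varepsilon$. Put $e_{xy}=(e_x+e_y)/2$.

**Theorem 3.** *Let $h$ be spin independent and invariant under the three coordinate mirror planes through the probe. Suppose Eq. (5) holds for all $\varepsilon$, and $\lambda\le1/e$. Then, with no condition on the DOS,*

$$\left|\int_{-\infty}^\infty V_{zz}(\varepsilon)\,d\varepsilon-2\kappa\,(e_z-e_{xy})\right|\le C\kappa\,\lambda\ln(1/\lambda).\tag{24}$$

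The stability assumption follows from the local criterion of Sec. III B. The one-electron part of the proof is the known technique of spectral averaging [13]. Equation (18) allows us to extend it to the correlated lattice.

*Proof.* We treat the open core first. The six probe orbitals belong to different symmetry sectors of $h$. For one of them, $p$, only the rank-one shift $\varepsilon|p\rangle\langle p|$ therefore matters.

Let $\Omega(\varepsilon)=\mathrm{Tr}\min(h-E,0)$, with only that shift applied. By the Hellmann–Feynman theorem, $\Omega'=I_p^0(E)$ almost everywhere. As $\varepsilon\to\pm\infty$, one eigenvalue equals $\varepsilon+e_p+o(1)$. The others tend to the eigenvalues of $h$ with $p$ deleted. Thus

$$\int_{-A}^AI_p^0(E)\,d\varepsilon=A+E-e_p+o(1)\qquad(A\to\infty).$$

Inserting this in Eq. (1) gives, for every $E$,

$$\int\Delta p^0(E)\,d\varepsilon=2(e_z-e_{xy}).\tag{25}$$

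Next we bound the correction. We have $g_{pp}=1/(\zeta-\varepsilon)$, with $\zeta$ independent of $\varepsilon$ and $\mathrm{Im}\,\zeta>0$. Hence $\int D_p\,d\varepsilon=1$, and by Eq. (4)

$$\int_{-A}^AD_p(E,\omega)\,d\varepsilon\le\min\{1,\,2A/\pi\omega\}.$$

Take $A=\lambda^{-1}+\Delta_f$ and $|E|\le\Delta_f/16$. Equation (18) is uniform in $\varepsilon$. Integrating Eq. (10) with $\eta=\lambda$ therefore gives

$$\int_{-A}^A|I_p-I_p^0|\,d\varepsilon\le C\lambda\,[1+\ln(A/\lambda)]\le C\lambda\ln(1/\lambda).$$

For the tails, note that

$$\|(L-\varepsilon)\iota p\|_*\le\|(h-\varepsilon)p\|+\|\mathcal J\|\le C .$$

By Chebyshev's inequality, $I_p(E)$ lies within $C/\varepsilon^2$ of $\mathbf 1(\varepsilon<0)$ whenever $|\varepsilon|\ge2|E|$. The same holds for $I_p^0(E)$. The region $|\varepsilon|>A$ thus contributes at most $C\lambda$.

The same estimate gives $\int|\Delta p-\Delta p^0|\,d\varepsilon\le C(1+|E|)$ for every $E$. Since $\lambda\le1/e$ implies $T\le\Delta_f/32$, the energies $|E|>\Delta_f/16$ contribute at most $Ce^{-\Delta_f/16T}\le C\lambda$ to the thermal average. Equations (2) and (25) complete the proof. ∎

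## V. DISCUSSION AND SUMMARY

We return to the questions of Sec. II D. The answers refer to the model (3).

*Question 1: How much can hybridization contribute for a stable valency?* At low temperature and for $j=0$, at most order $v^2\ln(1/v)$, and this order is attained. The bound holds for every multiplet structure and every Hubbard repulsion compatible with stability. It is uniform in $T$ and in the volume, so it covers magnetically ordered and Kondo-screened states alike. By Eq. (12), the whole anisotropy function near the Fermi energy is equally close to its open core form.

*Question 2: What changes if an $f$ level lies at the Fermi energy?* The effect can rise to first order in $v$ [Eq. (22)]. The mechanism of Ref. [2] is therefore real, but it belongs to ions whose $f$ count fluctuates at low energy. A calculation that pins the $f$ peak of a stable ion to the Fermi energy places that ion in the wrong regime.

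*Question 3: What causes the drop?* Applying Theorem 1 to both valencies gives

$$V_{zz}^{3+}-V_{zz}^{2+}=V_{zz}^0[h^{3+}]-V_{zz}^0[h^{2+}]+O\big(\kappa\lambda\ln(1/\lambda)\big).\tag{26}$$

Both leading terms are open core values. They differ because the trivalent ion has one more unit of core charge and gives one more electron to the band. The proof of Theorem 1 applies to every conduction orbital with bounded DOS, so the band occupation has its nominal value up to the same error. This supports, for integer valencies, the interpretation suggested in Ref. [6].

Two compounds with the same $h$ have the same $V_{zz}$ up to the error in Eq. (13), however different their stable $f$ shells are. To the extent that $h$ varies slowly along the series at fixed valency, this accounts for the near equality of Sm and Gd, and of Tm and Lu, in Table I.

*Question 4: Can the drop be the same for all probes?* Not over the whole range of $\varepsilon$, unless it is zero. By Theorem 3, the area under the drop is $2\kappa$ times the change in the on-site splitting $e_z-e_{xy}$, up to the stated error. Changes in hopping, in the rare earth levels, and in band filling contribute no net area. If the splitting is unchanged, a drop whose area exceeds that error for some probes must be compensated by a rise for others. The similar shifts calculated for Cd, In, and Sn [2] are compatible with this, but cannot be extrapolated through the $5p$ series.

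## VI. CONCLUSIONS AND OUTLOOK

We have derived the relation between valency and EFG with the $4f$ correlations treated exactly, and with error bounds of optimal order. For stable ions at weak hybridization, the EFG measures the valency through the conduction band. The open core scheme is then the correct starting point for trivalent as well as divalent ions.

These are theorems about a lattice model with fixed nuclei. We have not evaluated the constant in Theorem 1, so it gives no numerical error bar for a particular compound. Table I suggests that the correction is small for the stable ions, but does not prove it. Real probes also differ in their hopping and radial factors, which Theorem 3 holds fixed.

We do not derive the factor of two between Cd in $R$In$_3$ and in $R$Sn$_3$, which was left open in Ref. [2]. At weak hybridization, Theorem 1 reduces that question to a comparison of two open core bands.

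The proofs of Theorems 1 and 2 do not use the AuCu$_3$ structure. They apply equally to other lanthanide compounds and to localized actinides.

## APPENDIX: LOCALIZED OPERATORS

Sizes add under sums and integrals, and are unchanged by taking adjoints. Moving the center by a bounded distance changes the size by a bounded factor.

**(L1)** *If $A$ and $B$ have sizes $a$ and $b$ at $R$, then $AB$ has size $3ab$.*

This follows from $AB-A_rB_r=(A-A_r)B+A_r(B-B_r)$ and $\|A_r\|\le2a$.

**(L2)** *If $A$ has size $a$, then $A(t)=e^{iHt}Ae^{-iHt}$ has size $Ca(1+|t|)^4$.*

We use the Lieb–Robinson bound for fermions (Theorem 3.1 of Ref. [14]). Consider an even, bounded, finite-range interaction, and operators $A$ and $B$ with disjoint supports $\mathcal X$ and $\mathcal Y$, with $B$ even. Then

$$\|[A(t),B]\|\le C\|A\|\|B\|\,e^{C|t|}\sum_{x\in\mathcal X,\,y\in\mathcal Y}e^{-|x-y|}.$$

The constants do not depend on the volume. Nor do they depend on single-cell terms, which are removed in the interaction picture (end of Sec. 3 of Ref. [14]). This is why $H_R^f$ and $\varepsilon$ never enter our constants.

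Evolve $A_r$ with only those terms of $H$ that lie within distance $2r$ of $R$. By Duhamel's formula, the difference from $A_r(t)$ is a time integral of commutators with the terms that cross the boundary. The bound above limits it to $Ca\min\{1,e^{C|t|-r/2}\}$, where polynomial factors have been absorbed in the exponential. This is at most $Ca(1+|t|)^4(1+r)^{-4}$. Adding $\|A-A_r\|$ proves (L2).

**(L3)** *The operator $U(t)=e^{-iH't}e^{iHt}$ has size $C(1+|t|)^5$.*

It solves $\dot U=iU(t)W(-t)$ with $U(0)=1$. Replace $W(-t)$ by the Hermitian part of its truncation to radius $r$. The resulting solution $U_r$ is even, unitary, and supported within that radius. By Duhamel's formula and (L2),

$$\|U-U_r\|\le C|t|(1+|t|)^4(1+r)^{-4}.$$

**(L4)** *Let $Y_i$ be odd and localized with size $a$ at the cell of orbital $i$. Then $\|\sum_ib_iY_i\|_*\le Ca\|b\|$. If $a\le C$ and every $\|Y_i\|_*\le\delta$, then also $\|\sum_ib_iY_i\|_*\le C\delta^{1/4}\|b\|$.*

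Let $d$ be the distance between the cells of $i$ and $k$. Truncations of $Y_i^\dagger$ and $Y_k$ to radii below $d/2$ anticommute. Hence

$$|(Y_i,Y_k)|\le\|\{Y_i^\dagger,Y_k\}\|\le Ca^2(1+d)^{-4}.$$

The norm of a Hermitian matrix is at most its largest absolute row sum, and there are at most $C(1+d)^2$ orbitals at distance $d$. This proves the first claim.

For the second claim we may assume $\delta\le1$. The elements are also bounded by $\delta^2$. Splitting the row sum at $d=\delta^{-1/2}$ gives

$$C\sum_d(1+d)^2\min\{\delta^2,(1+d)^{-4}\}\le C\delta^{1/2},$$

and taking the square root completes the proof.

---

[1] G. P. Schwartz and D. A. Shirley, Hyperfine Interact. **3**, 67 (1977).

[2] S. Jalali Asadabadi, S. Cottenier, H. Akbarzadeh, R. Saki, and M. Rots, Phys. Rev. B **66**, 195103 (2002); arXiv:cond-mat/0212020.

[3] S. Jalali Asadabadi and H. Akbarzadeh, Physica B **349**, 76 (2004); arXiv:cond-mat/0701557.

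[4] S. Jalali Asadabadi, Phys. Rev. B **75**, 205130 (2007); arXiv:cond-mat/0701486.

[5] M. Yazdani-Kachoei *et al.*, Sci. Rep. **6**, 31734 (2016).

[6] A. V. Tsvyashchenko *et al.*, Phys. Rev. B **76**, 045112 (2007); arXiv:cond-mat/0703608.

[7] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[8] M. F. Lapa, *Momentum occupation number bounds for interacting fermions*, arXiv:2106.13818.

[9] J. K. Lang, Y. Baer, and P. A. Cox, J. Phys. F **11**, 121 (1981).

[10] L. M. Falicov and J. C. Kimball, Phys. Rev. Lett. **22**, 997 (1969).

[11] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

[12] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[13] B. Simon, Proc. Am. Math. Soc. **126**, 1409 (1998).

[14] B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018); arXiv:1705.08553.
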